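\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\Jul}{\mathcal J(f)}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Dimension dichotomy for attracting basins]{A sharp growth condition in the dimension dichotomy for attracting basins}
\author{Claude}
\date{Autonomous unpublished manuscript}

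\begin{abstract}
Let $f$ be a transcendental meromorphic map with $\log T(r,f)=o(\sqrt r)$, and suppose that the immediate components of an attracting basin of $f$ are simply connected. We prove that their boundaries are piecewise analytic or have hyperbolic dimension larger than~$1$. The growth condition is best possible: we construct a map with $\log T(r,f)=O(\sqrt r)$ having an attracting basin bounded by a rectifiable Jordan curve that contains no analytic arc. For transcendental entire maps with $\log\log M(r,f)=o(\sqrt r)$, it follows that every component of every attracting basin has boundary of Hausdorff dimension larger than~$1$. No assumption is made on singular values, degrees or Lyapunov exponents.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $f\colon\C\to\overline\C$ be a transcendental meromorphic function. Its \emph{Fatou set} consists of the points near which the iterates are defined and form a normal family. The remaining points of the plane form the \emph{Julia set} $\Jul$. If $\zeta$ has period $p$ and $|(f^p)'(\zeta)|<1$, then the points attracted to its orbit form an \emph{attracting basin}. The components $U_0,\dots,U_{p-1}$ of the basin which meet this orbit are called \emph{immediate}. The \emph{hyperbolic dimension} of $\bd U_j$ is the supremum of the Hausdorff dimensions of the compact subsets of $\bd U_j$ on which $f^p$ is an expanding self-map.

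For rational maps, the boundary of a simply connected attracting basin is either analytic or of hyperbolic dimension larger than~$1$. This dichotomy, modelled on Bowen's theorem on quasicircles \cite{Bowen}, is due to Zdunik \cite{Z90,Z91} and Przytycki \cite{Prz}; see also \cite{Ham95}. Gao and Xu \cite{GX} have recently extended it to parabolic basins of rational maps.

For entire maps, the corresponding problem was posed by Hamilton \cite[Problem~2.76]{HL}. Bara\'nski, Karpi\'nska, Mart\'i-Pete, Pardo-Sim\'on and Zdunik \cite{BKMPZ} gave it the following form.

\begin{question}
Does every component of an attracting or parabolic basin of a transcendental entire map have boundary of Hausdorff dimension larger than~$1$?
\end{question}

Exponential maps had been treated in \cite{BKZ}. In \cite{BKMPZ} the answer is shown to be positive for bounded attracting basins. It is also shown to be positive for basins of infinite degree in the Eremenko--Lyubich class, when the singular values in the basin stay in a compact part of it (with one more condition in the parabolic case). Unbounded basins of finite degree, and unbounded basins outside that class, are left open there.

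In this paper we determine the exact rate of growth up to which the dichotomy holds for attracting basins of meromorphic maps. We write $T(r,f)$ for the Nevanlinna characteristic and $M(r,f)$ for the maximum modulus. A simply connected domain has \emph{piecewise analytic boundary} if its Riemann map extends holomorphically across all but finitely many points of the unit circle.

\begin{thmA}
Let $f$ be a transcendental meromorphic function with
\begin{equation}\label{eq:growth}
\log T(r,f)=o(\sqrt r)\qquad\text{as } r\to\infty.
\end{equation}
Suppose that the immediate components $U_0,\dots,U_{p-1}$ of an attracting basin of $f$ are simply connected. Then either every $\bd U_j$ has hyperbolic dimension larger than~$1$, or every $\bd U_j$ is piecewise analytic.
\end{thmA}

The second case occurs for $\lambda\tan z$, $\lambda>1$. Our next result shows that $o$ cannot be replaced by $O$ in \eqref{eq:growth}.

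\begin{thmB}
There is a transcendental meromorphic function $f$ with $\log T(r,f)=O(\sqrt r)$ and an invariant superattracting component $U$, on which $f$ has degree~$2$, such that $\bd U\cup\{\infty\}$ is a Jordan curve of finite spherical length containing no analytic arc.
\end{thmB}

Hamilton \cite{Ham96} found non-smooth rectifiable boundaries among Baker domains of meromorphic maps. Theorem~B shows that they also occur for attracting basins. The two theorems have a counterpart for Fuchsian groups, where Bowen's dichotomy holds for groups of divergence type (Bishop \cite{Bishop}) and fails for groups of convergence type (Astala and Zinsmeister \cite{AZ90}).

For transcendental entire maps the analytic case does not occur, and we obtain the following answer to the Question.

\begin{corC}
Let $f$ be a transcendental entire function with $\log\log M(r,f)=o(\sqrt r)$. Then every component of an attracting basin of $f$ has boundary of Hausdorff dimension larger than~$1$. For immediate components, the hyperbolic dimension is larger than~$1$.
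\end{corC}

\begin{remark}
The corollary covers all maps of finite order, as well as maps growing like $\exp\exp(r^\alpha)$ with $\alpha<1/2$. We do not treat parabolic basins. The function in Theorem~B has poles, and we do not decide whether \eqref{eq:growth} is also sharp among entire maps.
\end{remark}

\begin{remark}
The proofs in \cite{Z90,Prz} rest on integrability of $\log|f'|$ with respect to harmonic measure. So does Jov\'e's construction of typical inverse branches for transcendental maps \cite{Jove}, which also needs a condition on singular values. Under \eqref{eq:growth} our estimates give only tails of order $o(1/t)$, which need not be integrable, so we argue differently.
\end{remark}

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:summary} outlines the proof of Theorem~A. That proof occupies Sections~\ref{sec:free}--\ref{sec:proofA}, where Corollary~C is also deduced. Theorem~B is proved independently in Section~\ref{sec:example}.

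\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
Until Section~\ref{sec:example}, $f$ and $U_j$ are as in Theorem~A. Set $\U=\bigcup_jU_j$ and $d(x)=\dist(x,\Jul)$. Choose Riemann maps onto $U_j$ sending $0$ to $f^j(\zeta)$. To suppress the index $j$, we regard $\D$ and $\T$ as disjoint unions of $p$ copies of the unit disc and the unit circle. We then have a single conformal map $\varphi\colon\D\to\U$, and we put $g=\varphi^{-1}\circ f\circ\varphi$. Each circle carries Lebesgue measure $|\cdot|$ of mass~$1$.

The \emph{depth} of $w\in\D$ is $t(w)=-\log_2(1-|w|)$. Euclidean discs are denoted by $D(x,r)$, and $\lambda D$ is the disc concentric with $D$ and $\lambda$ times larger. Constants $C,c>0$ may depend on $f$ and $\zeta$, unless they are called absolute.

\subsection{Inner functions}
On each disc, $g$ is an inner function fixing $0$. Its radial boundary map is defined almost everywhere, and we write $\xi_i=g^i(\xi)$. For almost every $\xi$, this is the radial limit of $g^i$ at $\xi$. By L\"owner's lemma (see \cite{DM}), the Poisson kernels $P_z$ satisfy
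\begin{equation}\label{eq:lowner}
\int_{g^{-n}(B)}P_z=\int_BP_{g^n(z)}.
\end{equation}
In particular, $g$ preserves Lebesgue measure.

By the Schwarz lemma, $g$ does not increase depth. Since $\zeta$ is attracting, there is a disc, which we call \emph{distinguished}, on which $g$ is not a rotation. On this disc, for some $c_0\in(0,1]$,
\begin{equation}\label{eq:schwarz}
t(g(w))\le t(w)-c_0\qquad\text{whenever } t(w)\ge1.
\end{equation}
Fix an integer $\kappa\ge p/c_0$.

\subsection{Hyperbolic metric and distortion}
We use Koebe's theorems, thinness of hyperbolic triangles, and the fact that a quasi-geodesic stays at bounded distance from a geodesic. We also use the Gehring--Hayman theorem \cite[Theorem~4.20]{Pom}: there is an absolute $K\ge1$ such that a hyperbolic geodesic segment in a simply connected domain has Euclidean diameter at most $K$ times that of any curve in the domain with the same endpoints. The norm of a derivative in hyperbolic metrics is denoted by $\|D\cdot\|$.

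The first lemma is well known, cf.\ \cite{McM}.

\begin{lemma}\label{lem:curv}
If $G$ is a holomorphic self-map of the unit disc and $\|DG\|\ge9/10$ along a geodesic ray, then the image of the ray is a quasi-geodesic with absolute constants.
\end{lemma}
\begin{proof}
Move a point of the ray and its image to $0$. Then $|G''(0)|\le2(1-|G'(0)|^2)$, so the geodesic curvature of the image is at most $|G''(0)|/(2|G'(0)|^2)<1/2$. Curves with such curvature are uniform quasi-geodesics.
\end{proof}

\begin{lemma}\label{lem:koebe}
Let $x\in\U$ and $D=D(x,Qd(x))$ with $Q\ge2$. The following hold with absolute constants.

\textup{(a)} Let $h$ be a univalent branch of $f^{-n}$ on $2D$ with $h(x)\in\U$, and let $S$ be the component of $\U\cap D$ containing $x$. Then $h(S)\subset\U$ and $d(h(y))\asymp|h'(y)|d(y)\asymp|h'(x)|d(y)$ for $y\in S$. Hence $h$ multiplies hyperbolic lengths in $S$ by a bounded factor. It does not decrease hyperbolic distances.

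\textup{(b)} If $f^n$ is holomorphic and univalent on $D$, then $f^n(D)\supset D(f^n(x),cQd(f^n(x)))$ and $\|Df^n(x)\|\ge1-CQ^{-1/2}$. This remains true for $x$ in any simply connected component of the basin.
\end{lemma}
\begin{proof}
Both $h$ and $f^n$ preserve the Fatou and Julia sets. Part (a) follows from Koebe's theorems and the Schwarz--Pick lemma for $f^n$. In (b), a Julia point nearest to $x$ is mapped into $\Jul$, so $d(f^n(x))\le C|(f^n)'(x)|d(x)$. This gives the inclusion. By the growth theorem, $f^n(D)$ contains the hyperbolic ball about $f^n(x)$ of radius $\frac12\log Q-C$. The Schwarz lemma for the inverse branch on this ball gives the last estimate.
\end{proof}

\subsection{The Bloch martingale}
Let $I_k(\xi)$ be the dyadic arc of generation $k$ containing $\xi$. For a dyadic arc $I$, let $z_I$ be the point of modulus $1-|I|$ on the radius to the midpoint of $I$. Put $x_I=\varphi(z_I)$ and $d_I=d(x_I)$. By Makarov \cite{Mak}, the limits
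\[
b_I=\lim_{r\to1}\frac1{|I|}\int_I\log|\varphi'(r\xi)|\,d\xi
\]
exist, and $b_k(\xi)=b_{I_k(\xi)}$ is a martingale whose increments are bounded by an absolute constant. Moreover, $d_I\asymp|I|e^{b_I}$. Azuma's inequality gives, for $I$ of generation $k$, $\lambda\ge0$ and $j\ge1$,
\begin{equation}\label{eq:azuma}
|\{\xi\in I: b_{k+j}(\xi)>b_I+\lambda+j/10\}|\le|I|e^{-c(\lambda+j)},
\end{equation}
with $c$ absolute. We also need Davis's theorem \cite{Davis}: a martingale with integrable square function has integrable maximal function.

\subsection{Useful facts on harmonic measure and meromorphic functions}
By Beurling's projection theorem (see \cite{GM}), the radial limits of $\varphi$ satisfy
\begin{equation}\label{eq:beurling}
|\{\xi:|\varphi(\xi)|>r\}|\le Cr^{-1/2},\qquad|\{\xi:|\varphi(\xi)-z|<\rho\}|\le C\rho^{1/2}.
\end{equation}
Let $Z(r)$ be the set of zeros and poles of $f$ and $f'$ in $D(0,4r)$. The differentiated Poisson--Jensen formula and the bound $T(r,f')=O(T(2r,f))$ (see \cite{Hay}) give, for large $r$ and $|z|\le2r$,
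\begin{equation}\label{eq:PJ}
\#Z(r)\le CT(16r,f),\qquad\Big|\frac{f'}f(z)\Big|+\Big|\frac{f''}{f'}(z)\Big|\le CT(16r,f)\Big(1+\frac1{\dist(z,Z(r))}\Big).
\end{equation}

\section{Summary of the proof of Theorem~A}\label{sec:summary}

To each $\xi\in\T$ we attach a number $L(\xi)$, the depth beyond which $f$ is univalent on large discs along the image of the radius to $\xi$. The growth condition gives $|\{L\ge s\}|=o(1/s)$. A time $n$ is called free if it lies in none of the intervals $[i,i+\kappa L(\xi_i))$. In Section~\ref{sec:free} we show that free times occur reasonably soon. This is a problem of covering the line by random intervals, where tails of order $1/s$ are critical, as in Shepp's theorem \cite{Shepp}. We use a multiscale argument of a kind familiar from Boolean percolation, cf.\ \cite{Gou}.

In Section~\ref{sec:conical}, each free time produces a conical arc. This is a dyadic arc near whose top point some iterate of $f$ expands a small disc univalently onto a fixed disc meeting $\Jul$. The waiting time for a conical arc may fail to have finite mean, but its square root is integrable.

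In Section~\ref{sec:repeller} we show that either there is a repeller of dimension larger than~$1$, or the Bloch martingale is rarely large on conical arcs. In the second case, the integrability of the square root permits optional stopping, and $\varphi$ has an angular derivative on a set of positive measure. Blowing up such a point along conical arcs produces an analytic arc in the boundary. This is done in Section~\ref{sec:proofA}.

\section{Free times}\label{sec:free}

Let $\eps>0$ be small; it is fixed in Lemma~\ref{lem:free}. Until then, constants do not depend on $\eps$. Set $r_s=(s/\eps)^2$ and $Z_k=Z(r_k)$. By \eqref{eq:growth}, there is $k_0=k_0(\eps)$ such that the quantity $CT(16r_k,f)$ in \eqref{eq:PJ} is at most $2^{k/100}$ for $k\ge k_0$. This is the only use of \eqref{eq:growth}. We increase $k_0$ when necessary.

A dyadic arc $J$ of generation $k\ge k_0$ is \emph{good} if
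\begin{equation}\label{eq:good}
d_J\le2^{-k/2},\qquad\dist(x_J,Z_k)\ge2^{-k/10},\qquad|x_J|\le r_k,
\end{equation}
and \emph{bad} otherwise. For good $J$, the estimate \eqref{eq:PJ} gives $|f'/f|+|f''/f'|\le2^{k/8}$ on $\Delta_J=D(x_J,2^{-k/4})$. Thus $\log f'$ has small oscillation there, and
\begin{equation}\label{eq:univ}
f\text{ is holomorphic and univalent on }\Delta_J,\qquad|f'|\le2^{k/8}|f|\text{ on }\Delta_J.
\end{equation}
Let $L(\xi)$ be the supremum of the $k\ge k_0$ for which $I_k(\xi)$ is bad, with $L(\xi)=0$ if there are none.

For $m\ge k_0$, let $X_m$ be the set of $\xi$ such that $I_k(\xi)$ violates one of the first two conditions in \eqref{eq:good} for some $k\ge m$. By \eqref{eq:azuma}, the first condition fails for some $k\ge m$ only on a set of measure $Ce^{-cm}$. Off this set, $|x_{I_k(\xi)}-\varphi(\xi)|\le C2^{-k/2}$ for all $k\ge m$. Hence \eqref{eq:beurling} and $\#Z_k\le2^{k/100}$ give $|X_m|\le Ce^{-cm}$.

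For real $s\ge m$, let $F_{m,s}$ be the union of the arcs $J$ of generation $m$ with $|x_J|>r_s/2$. The same estimates show that
\begin{equation}\label{eq:F}
\{L\ge s\}\subset X_m\cup F_{m,s},\qquad|F_{m,s}|\le C\eps/s+Ce^{-cm}.
\end{equation}
Taking $m=s$ and $k_0$ large, we obtain
\begin{equation}\label{eq:tail}
|\{L\ge s\}|\le C\eps/s\qquad\text{for all }s>0.
\end{equation}

Call an integer $n\ge1$ a \emph{free time} of $\xi$ if $\kappa L(\xi_i)\le n-i$ for all $0\le i\le n$.

\begin{lemma}\label{lem:free}
If $\eps$ is small enough, then for all large $n$, every $\xi$ outside a set of measure $Cn^{-0.85}$ has a free time $n'\in[n^{1/20},n]$ with $\sum_{i\le n'}L(\xi_i)\le Cn^{1.1}$.
\end{lemma}
\begin{proof}
For $E\subset\T$ define
\[
w_l(E)=\sup_{|B|>0}\frac{|E\cap g^{-l}(B)|}{|B|}.
\]
This is monotone and subadditive in $E$ and non-increasing in $l$. Moreover, $|E|\le p\,w_l(E)$ and
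\begin{equation}\label{eq:submult}
w_{l+l'}(E\cap g^{-l}(E'))\le w_l(E)\,w_{l'}(E').
\end{equation}
For an arc $J$ of generation $k$ we have $\one_J\le C|J|P_{z_J}$, and $t(g^l(z_J))\le1$ for $l\ge\kappa k$ by \eqref{eq:schwarz}. So \eqref{eq:lowner} yields
\begin{equation}\label{eq:mix}
w_l(E)\le C|E|\qquad\text{if $E$ is a union of arcs of generation $k$ and }l\ge\kappa k.
\end{equation}
Put $\ell_k=6^k$ and $\lambda_i=\kappa L(\xi_i)$. A time is free exactly when it lies in no interval $[i,i+\lambda_i)$.

\smallskip
\emph{Step 1: short intervals.} Let $G_k$ be the set of $\xi$ for which the integers of $[\ell_k,2\ell_k)$ are covered by those intervals $[i,i+\lambda_i)$, $i\ge0$, which have $\lambda_i\le\ell_k$. Put $q_k=w_{3\ell_k}(G_k)$. Then $q_0=0$.

Let $B_k$ be the union of the bad arcs whose generations $j$ satisfy $\ell_{k-1}<\kappa j\le\ell_k$. By \eqref{eq:tail} and \eqref{eq:mix}, $w_{\ell_k}(B_k)\le C\eps/\ell_k$. If $\xi\in G_k$ and $\xi_i\notin B_k$ for all $i<2\ell_k$, then the covering uses only intervals of length at most $\ell_{k-1}$. Therefore
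\[
G_k\subset\bigcup_{i<2\ell_k}g^{-i}(B_k)\ \cup\ g^{-\ell_k}\big(G_{k-1}\cap g^{-3\ell_{k-1}}(G_{k-1})\big).
\]
By \eqref{eq:submult}, $q_k\le C\eps+q_{k-1}^2$. For small $\eps$ this gives $q_k\le2C\eps$ for all $k$.

\smallskip
\emph{Step 2: long intervals.} Let $m=\lceil n^{1/20}\rceil$. We discard the points with $\xi_i\in X_m$ for some $i\le n$; they have measure at most $Cne^{-cm}$. Let $k_-$ be minimal with $\ell_{k_--1}\ge\kappa m$, and $k_+$ maximal with $2\ell_{k_+}\le n$. For $k_-\le k\le k_+$ put
\[
F^k=F_{m,\ell_{k-1}/\kappa},\qquad H_k=g^{-\ell_k}(G_{k-1})\cup\bigcup_{i<2\ell_k}g^{-i}(F^k).
\]
By \eqref{eq:F} and \eqref{eq:mix}, $w_{\kappa m}(F^k)\le C\eps/\ell_k$ if $n$ is large. If $\xi\notin H_k$, then $\lambda_i\le\ell_{k-1}$ for all $i<2\ell_k$, and $\xi$ has a free time in $[\ell_k+\ell_{k-1},\ell_k+2\ell_{k-1})$.

Let $E_k=\bigcap_{k_-\le j<k}H_j$, with $E_{k_-}=\T$, and put $a_k=w_{\ell_k}(E_k)$. For $i<2\ell_k$, let $j(i)$ be the largest $j\ge k_-$ with $\ell_j\le i$, or $k_-$ if there is none. Then $w_i(E_{j(i)})\le a_{j(i)}$ and
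\[
E_{k+1}\subset\big(E_k\cap g^{-\ell_k}(G_{k-1})\big)\cup\bigcup_{i<2\ell_k}\big(E_{j(i)}\cap g^{-i}(F^k)\big).
\]
At most $\ell_{j+1}$ indices $i$ have $j(i)=j$. So \eqref{eq:submult} and Step~1 give
\[
a_{k+1}\le C\eps\sum_{j=k_-}^k6^{j-k}a_j.
\]
We now fix $\eps$ so small that this implies $a_k\le5^{k_--k}$ by induction. The points with no free time in $[m,n]$ thus have measure at most $C(m/n)^{\log5/\log6}\le Cn^{-0.85}$.

\smallskip
\emph{Step 3: the sum.} Let $Y=\sum_{s=m}^n\one_{F_{m,s}}$. This function is constant on arcs of generation $m$, with $Y\le n$ and $\int Y\le C\log n$. Off $X_m$ we have $\min(L,n)\le m+Y$.

Split $\{0,\dots,n\}$ into $\kappa m$ progressions with difference $\kappa m$. For each progression $\Pi$, expand the product below and apply \eqref{eq:mix} repeatedly:
\[
\int\exp\Big(\frac1n\sum_{i\in\Pi}Y(\xi_i)\Big)\le\int\prod_{i\in\Pi}\Big(1+\frac{2Y(\xi_i)}n\Big)\le p\Big(1+\frac{C\log n}n\Big)^{n+1}\le n^C.
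\]
Hence, outside a set of measure $\kappa mn^Ce^{-m}$, the sum of $Y(\xi_i)$ over every progression is at most $nm$. Then $\sum_{i\le n}\min(L(\xi_i),n)\le Cnm^2$. Finally, if $n'\le n$ is free, then $L(\xi_i)\le n$ for all $i\le n'$.
\end{proof}

\section{Conical arcs}\label{sec:conical}

Let $A\ge2$ be the absolute constant specified in Section~\ref{sec:repeller}, and let $k_1\ge k_0$ be large. Denote by $\mathcal I$ the finite set of dyadic arcs of generation $k_1$. For $I\in\mathcal I$, put $D_I=D(x_I,Ad_I)$, and let $S_I$ be the component of $\U\cap D_I$ containing $x_I$.

A dyadic arc $J$ is \emph{conical} if, for some $I\in\mathcal I$ and $n\ge1$, there is a univalent branch $h$ of $f^{-n}$ on $4D_I$ such that $h(x_I)$ lies in $\U$, within hyperbolic distance $C_0$ of $x_J$. Here $C_0$ is an absolute constant provided by the next proof.

\begin{lemma}\label{lem:conical}
If $k_1$ is large enough, then for almost every $\xi$ and every free time $n$ of $\xi$, the arc $I_k(\xi)$ is conical for some $k$ with $cn\le k\le C\sum_{i\le n}(1+L(\xi_i))$.
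\end{lemma}
\begin{proof}
For $0\le i\le n$, let $s_i=k_1+c_0\nu_i$, where $\nu_i$ counts the $l\in[i,n)$ with $\xi_l$ on the distinguished circle. Then $s_i\ge k_1$. Since $n$ is free,
\[
s_i\ge k_1-1+c_0(n-i)/p>L(\xi_i).
\]
Suppose $w$ has depth at least $s_i$ and lies at bounded hyperbolic distance from the radius to $\xi_i$. The arc $J\ni\xi_i$ of generation $\lceil t(w)\rceil$ is good, and $z_J$ is at bounded distance from $w$. By \eqref{eq:good} and \eqref{eq:univ},
\begin{equation}\label{eq:local}
d(\varphi(w))\le C2^{-t(w)/2},\qquad f\text{ is univalent on }D\big(\varphi(w),c2^{s_i/4}d(\varphi(w))\big).
\end{equation}
In particular, $\|Dg(w)\|\ge1-C2^{-s_i/8}$ by Lemma~\ref{lem:koebe}(b).

\smallskip
\emph{Pushing the radius forward.} We construct $\rho_0\le\dots\le\rho_n<1$ with two properties:
\begin{itemize}
\item the curve $\Gamma_i=g^i([\rho_i,1)\xi)$ starts at depth $s_i$ and stays at depth at least $s_i$;
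\item $\|Dg^i\|\ge\prod_{l<i}(1-C2^{-s_l/8})$ on $[\rho_i,1)\xi$.
\end{itemize}
For large $k_1$ the product exceeds $9/10$, uniformly in $n$. The choice of $\rho_0$ is clear.

Given $\rho_i$, Lemma~\ref{lem:curv} shows that $\Gamma_i$ is a quasi-geodesic ending at $\xi_i$. Its depth is smallest at its starting point, so it stays within an absolute distance of the radius to $\xi_i$. Thus \eqref{eq:local} holds along $\Gamma_i$, which gives the bound on $\|Dg^{i+1}\|$. By \eqref{eq:schwarz}, $g(\Gamma_i)$ starts at depth at most $s_{i+1}$. Let $\rho_{i+1}$ correspond to its last point of depth $s_{i+1}$.

Put $w_i=g^i(\rho_n\xi)\in\Gamma_i$ and $y_i=\varphi(w_i)$. Then $t(w_n)=k_1$ and $t(w_0)\ge s_0\ge cn$.

\smallskip
\emph{Pulling a disc back.} Let $I=I_{k_1}(\xi_n)$. The points $x_I$ and $y_n$ are at bounded hyperbolic distance. Hence, for an absolute $R$, the disc $D(y_n,Rd(y_n)/2)$ contains $4D_I$ and the geodesic from $y_n$ to $x_I$.

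Set $R_j=R(1+\frac1{j+1})$. We claim that for $j\le n$ there is a univalent branch $h_j$ of $f^{-j}$ on $D(y_n,R_jd(y_n))$ with $h_j(y_n)=y_{n-j}$. Suppose $h_j$ exists and $j<n$. Koebe's theorems give $|h_j'(y_n)|\le4d(y_{n-j})/d(y_n)$ and
\[
h_j\big(D(y_n,R_{j+1}d(y_n))\big)\subset D\big(y_{n-j},CR(j+2)^4d(y_{n-j})\big).
\]
By \eqref{eq:local} and Lemma~\ref{lem:koebe}(b), the branch of $f^{-1}$ sending $y_{n-j}$ to $y_{n-j-1}$ is defined on the concentric disc of radius $c2^{s_{n-j-1}/4}d(y_{n-j})$. For large $k_1$ this is the larger disc, whatever $j$ is. So $h_{j+1}$ exists.

By Lemma~\ref{lem:koebe}(a), $h_n(x_I)$ is within an absolute hyperbolic distance of $y_0$. Thus $I_k(\xi)$ is conical for $k=\lceil t(w_0)\rceil$.

\smallskip
\emph{The upper bound.} Let $l_i=\max(k_0,L(\xi_i)+1)$. All arcs containing $\xi_i$ of generation at least $l_i$ are good, so $y_i\in\Delta_J$ for $J=I_{l_i}(\xi_i)$. By \eqref{eq:univ}, $|f'(y_i)|\le2^{l_i/8}(r_{l_{i+1}}+1)$. Hence $\log|(f^n)'(y_0)|\le C\sum_{i\le n}l_i$. On the other hand,
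\[
\frac{c}{|(f^n)'(y_0)|}\le d(y_0)\le C2^{-t(w_0)/2}.
\]
This bounds $k$ as required.
\end{proof}

Let $\tau_N(\xi)$ be the first $k\ge N$ for which $I_k(\xi)$ is conical. It is a stopping time for the dyadic filtration.

\begin{proposition}\label{prop:tau}
For every $N$ we have $\int_\T\sqrt{\tau_N}<\infty$. In particular, almost every $\xi$ lies in infinitely many conical arcs.
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:free} and~\ref{lem:conical} give $|\{\tau_N>Cn^{1.1}\}|\le Cn^{-0.85}$ for large $n$. So $|\{\tau_N>t\}|=O(t^{-3/4})$.
\end{proof}

\section{Construction of a conformal repeller}\label{sec:repeller}

For $I\in\mathcal I$, let $I^-$ and $I^+$ be its first and last quarters, and let $\hat I^\pm$ be the second quarter of $I^\pm$. A dyadic arc $J\subset\hat I^\pm$ is \emph{tame} if
\[
b_{J'}\le b_{\hat I^\pm}+\lambda_*+\tfrac1{10}\log_2\big(|\hat I^\pm|/|J'|\big)\qquad\text{for all dyadic $J'$ with }J\subset J'\subset\hat I^\pm.
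\]
Let $\sigma(\xi)\le\infty$ be the first generation at which $I_k(\xi)\subset\hat I^\pm$ is not tame. By \eqref{eq:azuma}, we can choose an absolute $\lambda_*$ such that
\begin{equation}\label{eq:sigma}
|\{\xi\in\hat I^\pm:\sigma=\infty\}|\ge|\hat I^\pm|/2,\qquad|\{\sigma=k\}|\le Ce^{-ck}.
\end{equation}
For tame $J$ we have $d_J\le Cd_I(|J|/|I|)^{1/2}$ with $C$ absolute. So $x_J$ is joined to $x_I$ in $\U$ by a curve of length at most $A_1d_I/2$, where $A_1\ge1$ is absolute. We take $A=4KA_1$.

\begin{proposition}\label{prop:alt}
At least one of the following holds.

\textup{(i)} Every $\bd U_j$ has hyperbolic dimension larger than~$1$. Moreover, $\overline{S_I}\cap D_I\cap\Jul$ has Hausdorff dimension larger than~$1$ for every $I\in\mathcal I$.

\textup{(ii)} There are an arc $\hat I^\pm$ and constants $k_2,C$ with the following property. For every $\lambda$, the tame conical arcs $J\subset\hat I^\pm$ of generation at least $k_2$ with $b_J>\lambda$ cover a set of measure at most $Ce^{-\lambda}$.
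\end{proposition}

Step~1 below is a version of Sullivan's shadow lemma \cite{Sul}.

\begin{proof}
Let $\Sigma_I^\pm$ consist of the points $\varphi(w)$ with $|w|\ge|z_I|$ and $w/|w|\in I^\pm$ which are joined to $x_I$ in $\U$ by a curve of diameter at most $A_1d_I$. Note that $\Sigma_I^\pm\subset S_I$. Let $\mathcal C_I^\pm$ be the set of points of $\Sigma_I^\pm$ of the form $h(x_{I'})$, where $I'\in\mathcal I$ and $h\colon2D_{I'}\to D_I$ is a univalent inverse branch of an iterate of $f$. For $t>1$ put
\[
M_t(I,\pm)=\sum_{x\in\mathcal C_I^\pm}\Big(\frac{d(x)}{d_I}\Big)^t,\qquad M_t=\min_{I,\pm}M_t(I,\pm).
\]

\emph{Step 1: shadows.} Let $J\subset\hat I^\pm$ be tame and conical, with branch $h$ defined on $4D_{I'}$. Take $x^-\in\Sigma_{I'}^-$ and $x^+\in\Sigma_{I'}^+$. The geodesic from $x^-$ to $x^+$ passes at bounded distance from $x_{I'}$. By the Gehring--Hayman theorem and the choice of $A$, it lies in $S_{I'}$. By Lemma~\ref{lem:koebe}(a), its image under $h$ is a quasi-geodesic passing at bounded distance from $x_J$.

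Since triangles are thin, the radius to one of the two points $\varphi^{-1}(h(x^\pm))$ passes at bounded distance from $z_J$. If this fails for some $x^-$, then it holds for every $x^+$. So there are a sign $e$ and an absolute $C_1\ge C_0$ with
\[
\varphi^{-1}\big(h(\Sigma_{I'}^e)\big)\subset\Omega_J:=D(z_J,C_1|J|).
\]
We increase $C_1$ so that $\Omega_J$ also contains $\varphi^{-1}(h(x_{I'}))$.

The set $h(2D_{I'})\cup\{x_J\}$ has diameter at most $Cd_J$. If the generation of $J$ is at least a suitable $k_2$, it follows that $h(2D_{I'})\subset D_I$, and that $h(x_{I'})$ and $h(\Sigma_{I'}^e)$ lie in $\Sigma_I^\pm$. Hence
\[
h(x_{I'})\in\mathcal C_I^\pm,\qquad h(\mathcal C_{I'}^e)\subset\mathcal C_I^\pm.
\]
Such arcs $J$ exist by \eqref{eq:sigma} and Proposition~\ref{prop:tau}, so $M_t>0$.

Call a finite family of such arcs in $\hat I^\pm$ \emph{separated} if the discs $\Omega_J$ are disjoint. Lemma~\ref{lem:koebe}(a) gives $d(h(x))\ge c\,d_J\,d(x)/d_{I'}$ for $x\in S_{I'}$. For every separated family we obtain
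\begin{equation}\label{eq:M}
M_t(I,\pm)\ge M_t\sum_J(c\,d_J/d_I)^t.
\end{equation}

Suppose that, for some $\hat I^\pm$, the sums $\sum d_J$ over separated families are bounded. Since $d_J\asymp|J|e^{b_J}$, Vitali's covering lemma gives (ii).

Otherwise, every $\hat I^\pm$ contains a separated family with $\sum c\,d_J/d_I>1$. For some $t>1$, the sum in \eqref{eq:M} then exceeds~$1$ for all $(I,\pm)$. This forces $M_t=\infty$. We show that (i) follows.

\smallskip
\emph{Step 2: disjoint branches.} For each $I$ there is $I'=\pi(I)$ such that $\sum d(x)^t=\infty$, where the sum is over the points $x=h(x_{I'})\in S_I$ given by branches $h\colon2D_{I'}\to D_I$. Let $N(r)$ count those points with $r\le d(x)<2r$.

We check that they are $cr$-separated. The orbits near $x_{I'}$ converge uniformly to the attracting cycle, which does not contain $x_{I'}$. So some neighbourhood $W$ of $x_{I'}$ contains no other iterated preimage of $x_{I'}$. Suppose $x,x'$ are two of our points, given by branches of $f^{-n}$ and $f^{-n'}$ with $n\le n'$, and that $|x-x'|<cr$. For small $c$, Koebe's theorem shows that $x'$ lies in the image of $W$ under the first branch. Then $f^n(x')=x_{I'}$, and so $x'=x$.

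Thus each $N(r)$ is finite. Since $\sum N(r)r^t=\infty$ over dyadic $r$, the numbers $N(r)r$ are unbounded. The sets $h(\overline{D_{I'}})$ have diameter at most $Cr$, so at least $cN(r)$ of them can be chosen disjoint. For a suitable $r$ this gives finitely many branches satisfying
\[
h(\overline{D_{I'}})\subset D_I\text{ pairwise disjoint},\qquad h(S_{I'})\subset S_I,\qquad\sum_h\inf_{D_{I'}}|h'|\ge2.
\]

\emph{Step 3: the repeller.} Compose these families along a cycle of $\pi$. We obtain a finite conformal iterated function system on one disc $D_I$, with disjoint images and positive pressure at~$1$. By Bowen's formula \cite[Corollary~9.1.7]{PU}, its limit set $\Lambda$ has Hausdorff dimension larger than~$1$.

The branches preserve $S_I$, so $\Lambda\subset\overline{S_I}$. Expansion gives $\Lambda\subset\Jul$. The forward orbit of $\Lambda$ is a compact expanding set, whose parts in the boundaries $\bd U_j$ give the first assertion of (i). Every element of $\mathcal I$ reaches a cycle of $\pi$, which gives the second.
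\end{proof}

\section{Proofs of Theorem~A and Corollary~C}\label{sec:proofA}

\begin{lemma}\label{lem:angular}
In case \textup{(ii)} of Proposition~\ref{prop:alt}, $\varphi'$ has a finite non-zero angular limit on a set of positive measure.
\end{lemma}
\begin{proof}
We work on $\hat I^\pm$ and take $N\ge k_2$. The martingale $b_k$, stopped at $\tau_N\wedge\sigma$, has square function at most $C\sqrt{\tau_N}$. By Proposition~\ref{prop:tau} and Davis's theorem, it is uniformly integrable. Therefore
\[
\int b^+_{N\wedge\sigma}\le\int b^+_{\tau_N\wedge\sigma}\le\int_{\{\tau_N<\sigma\}}b^+_{\tau_N}+\int_{\{\sigma<\infty\}}|b_\sigma|.
\]
The first term on the right is bounded independently of $N$ by (ii). The second is finite by \eqref{eq:sigma}, because $|b_k|\le C(1+k)$.

So $b_{k\wedge\sigma}$ converges almost everywhere. On the set $\{\sigma=\infty\}$, which has positive measure, $\log|\varphi'|$ is therefore bounded in almost every Stolz angle. Plessner's theorem, applied to $\log\varphi'$, completes the proof.
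\end{proof}

\begin{lemma}\label{lem:arc}
In case \textup{(ii)}, $\varphi$ extends holomorphically across some arc of $\T$.
\end{lemma}
\begin{proof}
Choose $\xi$ as in Lemma~\ref{lem:angular} which lies in infinitely many conical arcs. Infinitely many of the corresponding branches $h_k$ are defined on the same disc $4D_I$. Put $y_k=h_k(x_I)$ and $T_k(z)=(z-y_k)/d(y_k)$.

The points $\varphi^{-1}(y_k)$ tend to $\xi$ non-tangentially. By the choice of $\xi$, we can pass to a subsequence along which $T_k(U_j)$ converges to a half-plane $H$ in the sense of Carath\'eodory, where $U_j\ni y_k$. By Koebe's theorem, we may also assume that $T_k\circ h_k$ converges to a univalent map $h$ on $4D_I$, with $h(x_I)=0\in H$.

If $h(z)\in H$, then $h_k(z)\in U_j$ for large $k$, so $z\in\U$. If $h(z)\in\bd H$, then $h(z)$ is a limit of points of $T_k(\bd U_j)$. By Hurwitz's theorem, $z$ is then a limit of Julia points, so $z\in\Jul$.

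Since $4D_I$ meets $\Jul$, its image is not contained in $H$, and hence meets $\bd H$. So $h^{-1}$ maps some half-disc of $H$ into $\U$ and its diameter into $\Jul$. By Schwarz reflection, $\varphi^{-1}\circ h^{-1}$ extends across the diameter with non-zero derivative. The lemma follows.
\end{proof}

The next argument is the classical continuation along orbits, cf.\ \cite{Brolin}.

\begin{lemma}\label{lem:spread}
If $\varphi$ extends holomorphically across an arc, then every $\bd U_j$ is piecewise analytic. If $f$ is entire, then every $U_j$ is also bounded.
\end{lemma}
\begin{proof}
Suppose $\varphi$ extends holomorphically across $\xi$. Then $f\circ\varphi$ is meromorphic near $\xi$ and maps $\T$ outside $\U$. So $|g|\to1$ there, and $g$ extends by reflection. We have $|g'(\xi)|\ge1$, and $|g'(\xi)|\ge2^{c_0}$ on the distinguished circle. Hence $\varphi=f\circ\varphi\circ g^{-1}$ extends meromorphically across $g(\xi)$. By univalence, such an extension has at most two poles on each circle.

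Call an open arc, or a circle, \emph{regular} if $\varphi$ extends holomorphically across all but finitely many of its points. Let $\gamma$ be regular. If $g$ extends across the exceptional points too, then $g(\gamma)$ is regular.

Otherwise $g$ has an isolated singularity on $\gamma$. It then maps every punctured neighbourhood of that point in $\T$ onto the next circle. Indeed, if a value $\eta$ were omitted, the Herglotz measure of $(\eta+g)/(\eta-g)$ would locally be at most a point mass, and $g$ would extend. So in this case the next circle is regular.

Since $g^p$ expands lengths, all circles are regular after finitely many steps. If $f$ is entire, no pole or exceptional point ever appears. Then $\varphi$ is holomorphic on the closed discs.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{A}]
Combine Proposition~\ref{prop:alt} with Lemmas~\ref{lem:arc} and~\ref{lem:spread}.
\end{proof}

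\begin{proof}[Proof of Corollary~\textup{C}]
All components of the basin are simply connected \cite{Baker}, and \eqref{eq:growth} holds.

In case (ii) of Proposition~\ref{prop:alt}, the immediate components are bounded, by Lemmas~\ref{lem:arc} and~\ref{lem:spread}. We then apply \cite[Theorem~C]{BKMPZ}. It states that if an immediate component of an attracting basin of a transcendental entire map is bounded, then the boundaries of all components of the basin have hyperbolic dimension larger than~$1$.

In case (i), it remains to treat a component $U'$ with $f^k(U')\subset\U$. Let $\psi$ be its Riemann map, and consider the inner function $G=\varphi^{-1}\circ f^k\circ\psi$. For almost every $\xi'$, the radial limit $\psi(\xi')$ is finite and is not a critical point of $f^k$, and $\xi=G(\xi')$ lies in infinitely many conical arcs.

By Lemmas~\ref{lem:curv} and~\ref{lem:koebe}(b), $G$ maps a tail of the radius to $\xi'$ onto a quasi-geodesic ending at $\xi$. Take a conical arc $J\ni\xi$ of large generation, with branch $h$ on $4D_I$. Then $h(D_I)$ is close to $f^k(\psi(\xi'))$, and $h(S_I)$ is joined to the $\varphi$-image of this quasi-geodesic by a short curve in $\U$. So the local inverse of $f^k$ with values near $\psi(\xi')$ maps $h(S_I)$ into $U'$. Thus $\bd U'$ contains a conformal copy of $\overline{S_I}\cap D_I\cap\Jul$.
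\end{proof}

\section{Proof of Theorem~B}\label{sec:example}

The notation in this section is independent of the previous ones. We deform a half-plane basin by a Beltrami coefficient which is pulled back only within a thin collar. A row of poles cuts off the dynamics at the edge of the collar. As in \cite{AZ90}, rectifiability comes from a Carleson condition. We first build an odd function of growth $\log T=O(r)$, and then pass to the variable $z^2$. For the standard facts on quasiconformal maps used below, see \cite{AIM}.

\subsection{The model and the collar}
Let
\[
\Omega=\{\Im z>1\},\qquad g(z)=\frac{z^2}{2(z-i)},\qquad M(z)=\frac z{z-2i}.
\]
Then $M\circ g=M^2$, and $\Omega=\{|M|>1\}$ is the basin of the superattracting fixed point $2i$. For $\Im z<1$ write $M(z)=e^{-y+2\pi i\theta}$. The map $g$ doubles $y$ and $\theta$. For $0\le\Im z<1$ we have $y\ge c(1-\Im z)/(1+|z|)^2$, and the two sides are comparable when $\Im z\ge1/2$.

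We shall choose a large $a\ge10$, a small $\eps$, a small $\delta$ and a large $N$, in this order. Put $u(z)=\delta^{-1}\sinh(a(z-i))$ and
\[
V=\{z:|\Im z-1|<\pi/(2a),\ -1<\Im u(z)<0\}.
\]
This collar lies just below $\bd\Omega$ and has width at most $C\delta e^{-a|\Re z|}$. The function $u$ maps it conformally onto a strip. On $V$ we have $y\le\frac12e^{-a|\Re z|}$ and $\dist(\theta,\mathbb Z)\ge c/(1+|\Re z|)$. Therefore, with $c$ absolute,
\begin{equation}\label{eq:collar}
z\in V,\quad y(z)\ge2^{-l},\quad l\ge a\qquad\Longrightarrow\qquad\dist(\theta(z),\mathbb Z)\ge ca/l.
\end{equation}

For $\Im z<1$, let $\tau(z)$ be the first $j\ge0$ with $g^j(z)\notin V$. Define
\[
s=\min(1,\sqrt y),\qquad m(z)=\sum_{j=0}^{\tau(z)}s(g^j(z)).
\]
Then $m=s+\one_V\cdot m\circ g$ and $m^2\le C\min(1,2^\tau y)$.

\begin{lemma}\label{lem:carleson}
For a suitable absolute $a$, the measure $m^2y^{-1}\,d\theta\,dy$ on $\{0<y<1\}$ is a Carleson measure. Its norm is bounded independently of the small number $\delta$.
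\end{lemma}
\begin{proof}
We have $m^2/y\le C2^\tau$ and $\tau\le k+\tau\circ g^k$. Consider a Carleson box over a dyadic interval of length $2^{-k}$. By the change of variable $g^k$, the integral of $2^\tau$ over this box is at most $2^{-k}\int_{y<1}2^\tau$. So it suffices to bound the last integral.

Suppose $2^{-n}\le y<2^{1-n}$. Then $\tau\le n$. If $\tau\ge n-k$, then \eqref{eq:collar} gives
\begin{equation}\label{eq:digits}
\dist(2^{n-l}\theta,\mathbb Z)\ge ca/l\qquad\text{for }\max(k,a)<l\le n.
\end{equation}
Let $b=\lfloor\log_2(ca)\rfloor-1$, and take $a$ so large that $b\ge4$. Consider a large $j$ with $k\le2^j$ and $2^{j+1}\le n$. By \eqref{eq:digits}, the binary digits of $\theta$ with indices in $(n-2^{j+1},n-2^j]$ contain no run of $j-b$ zeros.

In this block, count the occurrences of a one followed by $j-b$ zeros. The mean of this count is at least $2^{b-2}\ge4$. Two occurrences are either independent or incompatible, so the variance does not exceed the mean. By Chebyshev's inequality, the count vanishes with probability at most $1/4$.

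Different blocks are independent. Hence \eqref{eq:digits} holds on a set of $\theta$ of measure at most $C((k+1)/n)^2$, and
\[
\int_{y<1}2^\tau\,d\theta\,dy\le C\sum_{n\ge1}\sum_{k=0}^n2^{-k}\Big(\frac{k+1}n\Big)^2<\infty.\qedhere
\]
\end{proof}

A quasiconformal map whose coefficient $\mu$ is small, and for which $|\mu|^2/\dist(\cdot,\ell)$ is a Carleson measure of small norm for a line $\ell$, maps $\ell$ onto a chord-arc curve \cite{Semmes,AZ91}. The Carleson condition is M\"obius invariant. So we can fix $\eps$ small enough that the following holds:
\begin{equation}\label{eq:rect}
\parbox{0.8\textwidth}{if $\Psi$ is quasiconformal in $\C$, conformal in $\Omega$, and its coefficient is bounded by $\eps m$ below $\bd\Omega$, then $\Psi(\bd\Omega)$ has finite spherical length.}
\end{equation}
We also take $\eps\sup m$ so small that the Neumann series for the Beltrami equation converges in $L^2$ and $L^3$.

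Let $\mathcal X\subset L^1(V)$ be the convex set of all $\mu$ which vanish outside $V$ and satisfy $|\mu|\le\eps m$. We define a map $\mathcal T\colon\mathcal X\to\mathcal X$ in two steps. All estimates are uniform in $\mu$.

\subsection{Pulling back within the collar}
For $\mu\in\mathcal X$, let $\Phi_\mu$ be the principal solution of the Beltrami equation with coefficient $\mu(z)+\mu(-z)$. It is odd, and $|\Phi_\mu(z)-z|\le1$ if $\delta$ is small.

Let $\Phi^*(z)=z+e(z)$ be the principal solution for $\mu(-z)$ alone. Then $e$ is the Cauchy transform of a function $h$ supported in $-V$, with $\|h\|_2\le C\delta^{1/2}$. By the Cauchy--Schwarz inequality, $\int(1+|w|)|h(w)|\le C\delta$. Hence
\[
|e(z)|+|e'(z)|\le C\delta/(1+|z|)\qquad\text{for }\Im z\ge0.
\]
Take a smooth function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/2,\infty)$. Put
\[
\hat\Phi(z)=z+\chi(\Im z)e(z),\qquad\Psi=\Phi_\mu\circ(\Phi^*)^{-1}\circ\hat\Phi.
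\]
Then $\Psi$ is quasiconformal, has bounded displacement, and equals $\Phi_\mu$ on $\{\Im z\ge1/2\}$. Its coefficient $\mu_\Psi$ is $\mu$ on $V$, is at most $C\delta/(1+|z|)$ on $\{0\le\Im z\le1/2\}$, and vanishes elsewhere. We fix $\delta$ so small that $|\mu_\Psi|\le\eps m$ below $\bd\Omega$.

Set
\[
\mu_1=\one_V\cdot g^*\mu_\Psi,\qquad\Phi_1=\Phi_{\mu_1}.
\]
On $V$ we have $|\mu_1|\le\eps\,m\circ g=\eps(m-s)$. The map $\Psi\circ g\circ\Phi_1^{-1}$ is meromorphic on $\Phi_1(\overline\Omega\cup V)$.

\subsection{The row of poles}
Let $Z$ map the strip $\{|\Im v|<1/2\}$ conformally onto $\Phi_1(V)$, with $\pm\infty$ going to the right and left ends and $Z(i/2)=\Phi_1(i)$. Put
\[
H=\Psi\circ g\circ\Phi_1^{-1}\circ Z,
\]
which is holomorphic in the strip.

The map $u\circ\Phi_1^{-1}\circ Z$ is a normalized, uniformly quasiconformal map between strips. So for $|\Im v|\le2/5$, the point $z=\Phi_1^{-1}(Z(v))$ satisfies
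\[
e^{a|\Re z|}\asymp1+|v|,\qquad1-\Im z\asymp(1+|v|)^{-1}.
\]
In particular,
\begin{equation}\label{eq:upper}
|Z(v)|+|H(v)|\le C(1+|v|),\qquad s(z)\ge c(1+|v|)^{-1}.
\end{equation}

Similarly, for $|\Im v|\le1/4$, the map $\Phi_1^{-1}\circ Z$ sends $D(v,1/10)$ to a set of diameter $O(\delta)$. It sends $D(v,1/20)$ to a set of diameter at least $c(1+|v|)^{-1}$. A direct computation gives $|g(z)-g(z')|\ge|z-z'|/2$ for $z,z'\in V$ with $|z-z'|\le1/2$. The maps $\Phi_1^{-1}$ and $\Psi^{-1}$ are uniformly H\"older at small scales. Thus $Z$ and $H$ are univalent on $D(v,1/10)$, and Koebe's theorem gives
\begin{equation}\label{eq:lower}
|Z'(v)|,\ |H'(v)|\ge c(1+|v|)^{-C}\qquad\text{for }|\Im v|\le1/4.
\end{equation}

Let $P(v)=\exp(iN(v+v^3/3))$. Take a smooth function $\beta$ equal to $1$ on $[-1/8,1/8]$ and to $0$ outside $(-1/4,1/4)$. Define
\[
\tilde H=\begin{cases}H+\beta(\Im v)\,\dfrac{(Z-H)P}{1+P},&\Im v\ge0,\\[2ex]Z+\beta(\Im v)\,\dfrac{H-Z}{1+P},&\Im v\le0.\end{cases}
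\]
For $|\Im v|\le1/8$, both formulas give the meromorphic function $(H+ZP)/(1+P)$. Near the upper edge of the strip $\tilde H=H$, and near the lower edge $\tilde H=Z$.

For $1/8\le\pm\Im v\le1/4$ we have $|P|^{\pm1}\le e^{-N(1+|\Re v|^2)/10}$. By \eqref{eq:upper} and \eqref{eq:lower}, we can fix $N$ so large that the Beltrami coefficient of $\tilde H$ at $v$ is at most $\eps s(\Phi_1^{-1}(Z(v)))$ in modulus.

Now define an odd map $G$ of the plane by setting, for $\Im z\ge0$,
\[
G=\begin{cases}\Psi\circ g&\text{on }\overline\Omega,\\\tilde H\circ Z^{-1}\circ\Phi_1&\text{on }V,\\\Phi_1&\text{elsewhere}.\end{cases}
\]
The pieces agree near their common boundaries, and $\Phi_1$ is odd. So $G$ is quasimeromorphic. Its coefficient is even and vanishes outside $V\cup-V$. Let $\mathcal T\mu$ be the restriction of this coefficient to $V$. Then $|\mathcal T\mu|\le|\mu_1|+\eps s\le\eps m$, so $\mathcal T\mu\in\mathcal X$.

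\begin{lemma}\label{lem:fixed}
The map $\mathcal T$ has a fixed point.
\end{lemma}
\begin{proof}
Let $V_n=V\cap\{y>2^{-n}\}$, so that $V_0=\emptyset$. Suppose that a sequence in $\mathcal X$ converges in $L^1(V_n)$. Pass to a subsequence along which the maps $\Phi^*,\Psi,\Phi_1,Z,H$ converge locally uniformly.

The coefficients of $\hat\Phi$ converge pointwise, and $g(V_{n+1})\subset\{y>2^{-n}\}$. So the coefficients $\mu_1$ converge in measure on $V_{n+1}$. By the Caccioppoli inequality, the derivatives $\bd\Phi_1$ converge in measure there, to a limit which is non-zero almost everywhere. The coefficients of $\tilde H\circ Z^{-1}$ converge locally uniformly. The composition formula now shows that $\mathcal T\mu$ converges in $L^1(V_{n+1})$. The same argument shows that $\mathcal T$ is continuous.

We finish with Darbo's argument. Let $\mathcal X_0=\mathcal X$, and let $\mathcal X_{n+1}$ be the closed convex hull of $\mathcal T(\mathcal X_n)$. These sets decrease. By induction, the restrictions of the elements of $\mathcal X_n$ to $V_n$ form a relatively compact set. The elements of $\mathcal X$ are uniformly bounded, and the area of $V\setminus V_n$ tends to $0$. Hence $\bigcap_n\mathcal X_n$ is non-empty, compact, convex and invariant, and Schauder's theorem applies.
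\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\textup{B}]
Let $\mathcal T\mu=\mu$. Then $F=G\circ\Phi_\mu^{-1}$ is an odd meromorphic function, and $F\circ\Phi_\mu=\Phi_\mu\circ g$ on $\overline\Omega$. Define a meromorphic function $f$ by $f(z^2)=F(z)^2$, and put $\varphi=\Phi_\mu^2$ on $\overline\Omega$. Since $\Phi_\mu$ is an odd homeomorphism, $\varphi$ is injective. It is conformal in $\Omega$, and $f\circ\varphi=\varphi\circ g$.

\smallskip
\emph{The basin.} The domain $U=\varphi(\Omega)$ is invariant, and $f$ has degree~$2$ and a superattracting fixed point there. Prepoles are dense in $\bd U$, so $U$ is a Fatou component. The map $z\mapsto z^2$ is Lipschitz on the sphere. By \eqref{eq:rect}, $\bd U\cup\{\infty\}$ is therefore a Jordan curve of finite spherical length.

\smallskip
\emph{Transcendence.} For large real $v$ and $z=\Phi_1^{-1}(Z(v))$, we have $Z(v)=z+O(1)$ and $H(v)=z/2+O(1)$. So all large real zeros of $1+P$ are poles of $\tilde H$. Thus $F$ and $f$ are transcendental.

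\smallskip
\emph{Growth.} We estimate the spherical area, counted with multiplicity, of the image of $D(0,r)$ under $G$. Outside the two bands corresponding to $|\Im v|\le1/4$, the map $G$ has bounded valence. Within the bands, only $|\Re v|\le X=Ce^{ar}$ is involved.

Where $1/8\le|\Im v|\le1/4$, the derivative of $\tilde H$ is bounded by a power of $X$. Where $|\Im v|\le1/8$, the area is bounded by a constant times the Riesz mass of
\[
\log\big(|H+ZP|^2+|1+P|^2\big).
\]
This subharmonic function is at most $CX^2$ for $|\Re v|\le X+1$, $|\Im v|\le2/5$. It is bounded below on the line $\Im v=1/8$. By Jensen's formula, its mass in the band is $O(X^3)$.

The total area is thus $O(e^{Cr})$. Since $\Phi_\mu$ has bounded displacement, the Ahlfors--Shimizu formula gives $\log T(r,F)=O(r)$. Finally, $T(r^2,f)=2T(r,F)$, so $\log T(r,f)=O(\sqrt r)$.

\smallskip
\emph{No analytic arc.} Suppose that $\bd U$ contains an analytic arc. By reflection, $\varphi$ extends holomorphically across an interval of $\bd\Omega$. The relation $\varphi\circ g=f\circ\varphi$ carries this extension to the successive images of the interval under $g$, until one of them contains the pole $i$ of $g$.

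One more step shows that $\varphi$ is meromorphic near $\infty$, with a pole there. The relation then holds in a full punctured neighbourhood of $\infty$. It gives $f(z)\to\infty$ as $z\to\infty$, which is impossible for a transcendental function.
\end{proof}

\end{document}
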